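\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\PROB}{\mathbb{P}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bY}{\mathbf{Y}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\Gh}{\widehat{G}}
\newcommand{\Sym}{\operatorname{Sym}}

\title{On the communication cost of secure summation\\ over an anonymous channel}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Each of $n$ parties holds an element of an abelian group of order $2^d$ and
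sends anonymous messages to a server. The server has to learn the sum of the
elements and, up to statistical distance $2^{-\sigma}$, nothing else. Ghazi,
Manurangsi, Pagh and Velingker left open how many bits a party needs to send.
We show that when $\sigma+\log n=o(d)$ the answer is
$(1+o(1))\,d\,(1+(1-1/n)\log d/\log n)$ for every group. In particular, if
also $d=n^{o(1)}$, then unconditional security costs asymptotically no more
than sending the input in the clear. For arbitrary parameters we give a
protocol with $O(d+(d+\sigma)\log(2d)/\log n)$ bits per party. This is optimal
up to a constant factor in a wide range that includes all $\sigma\le d$, and
up to a factor $O(\log(2d))$ in all cases.
\end{abstract}

\section{Introduction}\label{intro}

We consider the following problem of secure computation, which goes back to
\citet{IKOS06}. Let $G$ be a finite abelian group with at least two elements
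and write $d=\log|G|$. (Logarithms are to base $2$.) There are $n\ge2$
parties, and party $i$ holds an input $x_i\in G$. Every party applies the same
randomized encoder to its input, using private randomness. The result is a
finite multiset of nonempty binary strings, called messages. An anonymous
channel delivers the messages to a server, whose \emph{view} $V$ is the union,
with multiplicities, of the $n$ multisets. We write $\PROB_{\bx}$ for the
distribution of $V$ when the inputs are $\bx=(x_1,\ldots,x_n)$.

The encoder defines a \emph{protocol} if $V$ always determines
$x_1+\cdots+x_n$. For $\sigma\ge1$, the protocol is \emph{$\sigma$-secure} if
the total variation distance between $\PROB_{\bx}$ and $\PROB_{\bx'}$ is at
most $2^{-\sigma}$ whenever $\bx$ and $\bx'$ have the same sum. Its
\emph{cost} is the largest possible total length of the messages of one party.
The quantity of interest is
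\[
C(n,G,\sigma)=\text{the smallest cost of a $\sigma$-secure protocol}.
\]

Protocols of this kind are a basic tool in the shuffle model of differential
privacy and in the aggregation of model updates in federated learning; see
\citet{BBGN20} and \citet{GMPV20}. Typical groups are $\Z_q$ with $q$ large,
and groups $\Z_{2^w}^k$ of long vectors of machine words.

In the \emph{split-and-mix} protocol of \citet{IKOS06}, a party sends $m$
uniform elements of $G$, conditioned to add up to its input. They proved that
$m=O(d+\sigma+\log n)$ suffices. \citet{BBGN20} and \citet{GMPV20} improved
this to $m=O(1+(d+\sigma)/\log n)$. The latter authors also showed that every
protocol needs $\Omega(1+d/\log n+\sigma/\log(\sigma n))$ messages. Each
message of split-and-mix has $d$ bits, so these results give
\begin{equation}\label{old}
\Omega\Bigl(d+\frac{\sigma}{\log(\sigma n)}\Bigr)\le C(n,G,\sigma)\le
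O\Bigl(d+\frac{d^2+d\sigma}{\log n}\Bigr).
\end{equation}
\citet{GMPV20} pointed out that the total communication is not settled when
$d+\sigma\gg\log n$, and left this as an open question. If $G$ is a product of
small groups, one may run split-and-mix on blocks of about $\log(nd)$ bits.
This replaces $d^2$ by $d\log d$ in (\ref{old}), but the product $d\sigma$
remains. \citet{GIKLMR24} reduced the communication by settling for
computational security, under assumptions such as the hardness of learning
parity with noise.

Our first result, Theorem~\ref{main}, is that
\begin{equation}\label{formula}
C(n,G,\sigma)=(1+o(1))\,d\,
\Bigl(1+\Bigl(1-\frac1n\Bigr)\frac{\log d}{\log n}\Bigr)
\qquad\text{whenever }\sigma+\log n=o(d).
\end{equation}
Here $n$ may be fixed or may grow, and the structure of $G$ plays no role. The
protocols that attain (\ref{formula}) also use an asymptotically minimal number
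of messages, each of $O(\log(nd))$ bits. When $n\to\infty$ they run in expected
polynomial time for both kinds of groups mentioned above.

The second result, Theorem~\ref{allsigma}, holds for all values of the
parameters:
\[
\Omega\Bigl(d+\frac{d\log(2d)+\sigma}{\log n}\Bigr)\le C(n,G,\sigma)\le
O\Bigl(d+\frac{(d+\sigma)\log(2d)}{\log n}\Bigr).
\]
The two sides agree if $\sigma\le d$ or if $G$ is fixed. We show that the upper
bound is also of the right order if $n\ge d$ and $\sigma\le2^{\sqrt d}$. In the
remaining cases we do not know whether the factor $\log(2d)$ multiplying
$\sigma$ is needed.

\begin{remark}[Corrupted parties]
In all our protocols each message stands for an element of $G$, and the server
adds these elements. The protocols are therefore correct for any number of
participants. If further parties take part and share their inputs and messages
with the server, the $n$ honest parties keep the same guarantee.
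\end{remark}

\subsection*{Plan of the paper}
Section~\ref{additive} introduces a family of protocols and bounds their
leakage by a second moment, which compares two independent ways of attributing
the messages to the parties.

Section~\ref{lower} contains three lower bounds that hold for all protocols.

In Section~\ref{sharp} we prove (\ref{formula}), first for a bounded and then
for a growing number of parties, and we discuss running times.

Section~\ref{security} treats arbitrary $\sigma$. There we add a device that
gains $\Omega(\log n)$ bits of security from each message of $O(\log(2d))$
bits, however large $n$ is.

\section{Additive protocols and a second moment bound}\label{additive}

A \emph{pool} consists of a finite alphabet $\Omega$, an integer $r\ge1$, and a
value in $G$ for each symbol of $\Omega$. A \emph{scheme} is a finite family of
pools $(\Omega_b,r_b)$ with disjoint alphabets. Its set of \emph{words} is
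$\W=\prod_b\Omega_b^{r_b}$. For $y\in\W$, let $g(y)\in G$ be the sum of the
values of the symbols of $y$. If $g$ is onto, the scheme defines a protocol: a
party with input $x$ draws a uniform word from $g^{-1}(x)$ and sends each of
its symbols as a message of $\lceil\log\sum_b|\Omega_b|\rceil$ bits.

Norms and densities on $\W$ and $\W^n$ refer to the uniform distribution. Let
$\bY=(Y_1,\ldots,Y_n)$ be uniform on $\W^n$. Let $\bY'$ be obtained from $\bY$
by permuting the $nr_b$ positions of each pool uniformly and independently. The
view is the orbit of $\bY$ under these permutations. Given the view, $\bY$ and
$\bY'$ are independent and uniform on the orbit. We write $\Sym$ for averaging
over the permutations. This is an orthogonal projection in $L^2(\W^n)$, and it
commutes with multiplication by any function of the view. If the words of the
parties have joint density $f$ or $f'$, the total variation distance between
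the two views is $\frac12\|\Sym f-\Sym f'\|_1$.

Let $\Gh$ be the group of characters of $G$. For a \emph{labeling}
$u=(u_1,\ldots,u_n)\in\Gh^n$, put $\chi_u(\by)=\prod_iu_i(g(y_i))$ and
\begin{equation}\label{defw}
w(u)=\|\Sym\chi_u\|_2^2=\E\,\chi_u(\bY)\overline{\chi_u(\bY')}.
\end{equation}
Then $w(u)$ is the product of the corresponding quantities for the individual
pools. It does not change when all $u_i$ are multiplied by the same character,
because $\sum_ig(y_i)$ is a function of the view. Finally, for $x,z\in G$,
define
\[
F_x(y)=|G|\,\one_{\{g(y)=x\}}=\sum_{v\in\Gh}v(g(y)-x),\qquad
Q_z(\by)=|G|\,\one_{\{g(y_1)+\cdots+g(y_n)=z\}}.
\]

\subsubsection*{A bound for random inputs}

We say that a protocol has \emph{average leakage} at most $\delta$ if there is
a function $\ell\colon G^n\to[0,1]$, of mean at most $\delta$, such that the
distance between $\PROB_{\bx}$ and $\PROB_{\bx'}$ is at most
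$\ell(\bx)+\ell(\bx')$ whenever $\bx$ and $\bx'$ have the same sum. Second
moment arguments underlie the analyses of split-and-mix cited in
Section~\ref{intro}. We use the following version.

\begin{proposition}\label{second}
If $g$ is onto, the average leakage of a scheme is at most
$\sqrt\Delta+n\sqrt\beta$, where
\[
\Delta=\frac1{|G|}\sum_{u\ \mathrm{nonconstant}}w(u),\qquad
\beta=\sum_{v\in\Gh\setminus\{1\}}|\E\,v(g(Y_1))|^2.
\]
\end{proposition}

\begin{proof}
Let $Z_x=\E F_x(Y_1)>0$ and $F_{\bx}(\by)=\prod_iF_{x_i}(y_i)$. On input $\bx$,
with sum $z$, the words have density $f_{\bx}=F_{\bx}/\prod_iZ_{x_i}$. We take
$\ell(\bx)=\min\{1,\|\Sym f_{\bx}-Q_z\|_1\}$ and bound its mean for uniform
$\bx$.

We have $F_{\bx}=\sum_u\chi_u\prod_i\overline{u_i(x_i)}$, and the constant
labelings contribute exactly $Q_z$. By Parseval's identity on $G^n$, the mean
of $\|\Sym F_{\bx}-Q_z\|_2^2$ is $|G|\Delta$. The function $\Sym F_{\bx}-Q_z$
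vanishes unless $\sum_ig(y_i)=z$, and this event has probability $1/|G|$ when
$\bx$ and $\by$ are independent and uniform. By the Cauchy--Schwarz inequality,
the mean of $\|\Sym F_{\bx}-Q_z\|_1$ is at most $\sqrt\Delta$.

Next, $\|f_{\bx}-F_{\bx}\|_1=|1-\prod_iZ_{x_i}|$. The $Z_{x_i}$ are independent
and nonnegative, with mean $1$ and variance $\beta$. Replacing them by $1$ one
at a time shows that this term has mean at most $n\sqrt\beta$.
\end{proof}

Note that $1+\Delta=|G|^{n-1}\,\PROB\{g(Y_i)=g(Y_i')\text{ for all }i\}$. Thus
$\Delta$ is small when two independent attributions of the same messages give
the same inputs about as rarely as possible.

\subsubsection*{From random inputs to all inputs}

A party can randomize its input by subtracting a mask that it announces.
Part~(i) below is the reduction used by \citet{BBGN20}. It adds $d$ bits, which
is too much for (\ref{formula}). Part~(ii) draws the masks from fixed tables,
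in the spirit of \citet{New91}.

\begin{proposition}\label{masks}
Suppose that a scheme has average leakage at most $2^{-\sigma-3}$. It can be
made $\sigma$-secure by adding a tag bit to each message, together with either
\begin{enumerate}
\item[\textup{(i)}] one more message of $O(d)$ bits, or
\item[\textup{(ii)}] provided that $\sigma\le d$, another
$O(1+\sigma/\log(nd))$ messages of $O(\log(nd))$ bits each.
\end{enumerate}
The second protocol uses fixed tables of size polynomial in $n$ and $d$.
Uniformly random tables work with probability at least $1-2^{-nd}$.
\end{proposition}

\begin{proof}
Put $\delta=2^{-\sigma-3}$. In both cases party $i$ draws a mask $R_i\in G$,
describes it in the new messages, and applies the scheme to $x_i-R_i$. The tag
separates old messages from new ones. Even if the server is told who sent each
new message, the distance between the views on $\bx$ and $\bx'$ is at most
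$\bar\ell(\bx)+\bar\ell(\bx')$, where $\bar\ell(\bx)=\E\,\ell(\bx-R)$. For (i),
let $R_i$ be uniform, so that $\bar\ell\le\delta$.

For (ii), set $J=\lceil2nd\rceil$, $\alpha=(nJ)^2$ and
$h=\lceil\log(n/\delta)/\log(nJ)\rceil$. Let $T_1,\ldots,T_h$ be tables, each
with $\alpha$ independent uniform entries from $G$. Party $i$ picks independent
uniform indices $I_{i1},\ldots,I_{ih}$, sends the messages $(j,I_{ij})$, and
uses the mask $R_i=\sum_jT_j(I_{ij})$.

Fix $\bx$. The $J$th moment of $\bar\ell(\bx)$ over the choice of the tables
equals $\E\prod_{l=1}^J\ell(\bx-R^{(l)})$, where the $J$ rounds use independent
indices and the same tables. Condition on the indices and entries used before
round $l$. With probability at least $1-n(nJ/\alpha)^h\ge1-\delta$, every party
uses in round $l$ some entry that is used neither in an earlier round nor by
another party in this round. Given such indices, $R^{(l)}$ is uniform on $G^n$.
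The conditional mean of the $l$th factor is therefore at most $2\delta$, and
the moment is at most $(2\delta)^J$. By Markov's inequality and a union bound,
$\bar\ell(\bx)\le4\delta$ for all $\bx$, except with probability
$|G|^n2^{-J}\le2^{-nd}$.
\end{proof}

\subsubsection*{Pools with small bias}

A pool is \emph{$\varepsilon$-biased} if, for every nontrivial character $v$,
the average of $v$ over the values of its symbols has modulus at most
$\varepsilon$. As in \citet{AR94}, there are such pools with
\begin{equation}\label{size}
|\Omega|=\lceil16d/\varepsilon^2\rceil.
\end{equation}
Indeed, choose the values independently and uniformly. By Hoeffding's
inequality for the real and imaginary parts, the choice fails with probability
at most $4|G|e^{-|\Omega|\varepsilon^2/4}\le2^{-d-1}$. All small-bias pools
below have the size (\ref{size}).

Consider a scheme with a single $\varepsilon$-biased pool. Then
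$\beta\le|G|\varepsilon^{2r}$, and $g$ is onto if $|G|\varepsilon^r<1$, since
$|Z_x-1|\le|G|\varepsilon^r$. Give each of the $nr$ positions the label $u_i$
of its party. Taking the expectation in (\ref{defw}) first over the symbols, we
get
\begin{equation}\label{mismatch}
w(u)\le\E\,\varepsilon^{\#\{p\,:\,p\text{ and }\pi(p)\text{ have different labels}\}},
\end{equation}
where $\pi$ is a uniform permutation of the positions.

A labeling divides the parties into \emph{classes} with equal labels. Single
out a largest class, by a rule that depends only on the partition, and call the
parties outside it \emph{outliers}. Let $n_i$ be the size of the class of party
$i$, so that $n_i\le n/2$ for every outlier. For $0<\theta\le1/2$, define
\[
\rho(u)=\prod_{i\text{ an outlier}}\max\{n_i/n,\theta\}.
\]

\begin{lemma}\label{pool}
For a $(\theta/15)$-biased pool with $r$ divisible by $4$, we have
$w(u)\le\rho(u)^{r/8}$.
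\end{lemma}

\begin{proof}
Select $r/4$ positions of each outlier and reveal their images under $\pi$ one
by one. At least $3nr/4$ images are always available. A position of party $i$
is therefore mapped into its own class with conditional probability at most
$4n_i/(3n)$. Its factor in (\ref{mismatch}) has conditional mean at most
\[
\frac{\theta}{15}+\frac{4n_i}{3n}\le\frac75\max\{n_i/n,\theta\}
\le\max\{n_i/n,\theta\}^{1/2},
\]
because the maximum is at most $1/2$. All other factors are at most $1$.
\end{proof}

The next lemma sums this bound over the labelings. The weight $D$ will account
for other pools. One may always take $D\equiv1$ and $K=|G|$.

\begin{lemma}\label{count}
Let $D\colon\Gh^n\to[0,1]$ be invariant under multiplication of all labels by
the same character. Assume that for every set $S$ of parties, and every choice
of the labels outside $S$, the sum of $D$ over the labels in $S$ is at most
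$K^{|S|}$. Then for $\gamma\ge4$,
\[
\frac1{|G|}\sum_{u\ \mathrm{nonconstant}}D(u)\rho(u)^\gamma
\le\exp\Bigl(nK\theta^\gamma+n|G|\max\{n,2^{\theta n}\}^{3-\gamma}\Bigr)-1.
\]
\end{lemma}

\begin{proof}
By invariance, the left-hand side is the sum over the nonconstant labelings
whose distinguished class has the trivial label. To specify one, list the other
classes of size greater than $\theta n$ with their labels, then the set $S$ of
the remaining outliers, and then the labels in $S$. Summing over the last
choice gives at most $(K\theta^\gamma)^{|S|}$. A listed class of size $s$
contributes the factor $(s/n)^{s\gamma}$. The list and $S$ are not both empty.
Dropping the requirement that all these sets be disjoint, we obtain the bound
\[
(1+K\theta^\gamma)^n
\exp\biggl(|G|\sum_{\theta n<s\le n/2}\binom ns(s/n)^{s\gamma}\biggr)-1.
\]
It remains to use that, for integers $1\le s\le n/2$,
\begin{equation}\label{binom}
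\binom ns\le(en/s)^s\le(n/s)^{3s}\qquad\text{and}\qquad
(n/s)^s\ge\max\{n,2^s\}.
\end{equation}
\end{proof}

\section{Lower bounds}\label{lower}

Throughout this section we fix an arbitrary $\sigma$-secure protocol and denote
its cost by $c$. A multiset that the encoder outputs with positive probability
on input $x$ is called an \emph{encoding} of $x$. No multiset encodes two
different inputs, since the other parties could complete it with fixed
encodings of zero. There are at most $1+\sum_{L=1}^c2^{2L-1}\le4^c$ multisets
of total length at most $c$. Hence
\begin{equation}\label{trivial}
c\ge d/2.
\end{equation}

\subsubsection*{A lower bound based on attributions}

The first bound refines the counting argument by which \citet{GMPV20} bound the
number of messages. Its first assertion is essentially theirs.

\begin{proposition}\label{attributions}
Some encoding contains at least $((n-1)d-1)/(n\log n)$ messages. Moreover, as
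$d\to\infty$, uniformly in $n$,
\[
c\ge(1-o(1))\Bigl(1-\frac1n\Bigr)\frac{d\log d}{\log n}.
\]
\end{proposition}

\begin{proof}
Let $\bx$ have sum zero. Under $\PROB_{\bx}$ the view can always be split into
encodings of $x_1,\ldots,x_n$. By security, this event has probability at least
$1/2$ under $\PROB_{\mathbf 0}$. Summing over $\bx$, we find a view that can be
split into an ordered $n$-tuple of encodings in at least $|G|^{n-1}/2$ ways. If
no encoding has more than $m$ messages, there are at most $n^{nm}$ ways. This
proves the first assertion.

Now fix an integer $L\ge1$. The view has at most $nc/L$ messages of length at
least $L$, and each goes to one of $n$ parties. There are fewer than $2^L$
shorter strings, and each party uses each of them at most $c$ times. Therefore
\[
(n-1)d-1\le\frac{nc}{L}\log n+n2^L\log(c+1).
\]
We may assume that $c\le d^2$. With $L=\lfloor\log d-2\log\log d\rfloor$ the
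last term is $O(nd/\log d)$, and the second assertion follows.
\end{proof}

\subsubsection*{A lower bound based on distinct messages}

When $n$ is at least a power of $d$, the first term of (\ref{formula}) is not
negligible, and we have to show that the two terms add up. The reason is that a
party must send about $j=d/\log n$ distinct strings. Since their order is lost,
about $\log j!$ of its bits carry no information.

\begin{proposition}\label{distinct}
If $\log d=O(\log n)$ and $\log n=o(d)$, then
\[
c\ge(1-o(1))\,d\,\Bigl(1+\frac{\log d}{\log n}\Bigr).
\]
\end{proposition}

\begin{proof}
The assumptions imply that $d$ and $n$ tend to infinity, and we may suppose
that $c=O(d)$. Comparing $\mathbf 0$ with $(x,-x,0,\ldots,0)$, we see that
under $\PROB_{\mathbf 0}$ the view contains an encoding of any given $x$ with
probability at least $1/2$. Hence some view $V$ contains at least $|G|/2$
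different encodings.

Fix $0<\eta<1$ and let $j=\lfloor(1-\eta)d/\log n\rfloor$. By (\ref{trivial}),
$j\le c$ eventually. There are at most $nc$ distinct strings in $V$. Choosing
first the strings and then their multiplicities, we see that the number of
encodings in $V$ with at most $j$ distinct strings is at most
\[
(enc/j)^j(ec/j)^j=2^{j(\log n+O(\log\log n))}.
\]
This is eventually less than $|G|/4$. So at least $|G|/4$ multisets of total
length at most $c$ have more than $j$ distinct strings.

Give a multiset of total length $L$ the weight $2^{-(1+\eta)L}$. Put
$B=\sum_\omega\sum_{k\ge1}2^{-(1+\eta)k|\omega|}$, where $\omega$ ranges over
all nonempty strings. This sum is finite and depends only on $\eta$. The
multisets with exactly $i$ distinct strings have total weight at most $B^i/i!$.
Thus
\[
2^{d-2}\,2^{-(1+\eta)c}\le\sum_{i\ge j}\frac{B^i}{i!}\le e^B\frac{B^j}{j!}.
\]
It follows that
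$(1+\eta)c\ge d+j\log j-O(j)=d+(1-\eta)d\log d/\log n-o(d)$. Now let
$\eta\to0$.
\end{proof}

\subsubsection*{A lower bound based on generating functions}

The last bound concerns $\sigma$. It uses the fact that the generating function
of the view is a product over the parties, as did \citet{GGKMPV20} in a lower
bound for pure differential privacy.

\begin{proposition}\label{generating}
We always have $c=\Omega(\sigma/\log n)$. If $n\ge d$ and
$\sigma\le2^{\sqrt d}$, then $c=\Omega(\sigma\log(2d)/\log n)$.
\end{proposition}

The proof needs the following consequence of Bernstein's inequality on the
growth of polynomials; see \citet[Chapter~4]{DL93}.

\begin{lemma}[Bernstein's inequality]\label{bernstein}
If a polynomial of degree at most $k$ has modulus at most $1$ on $[-1,1]$, then
its modulus at a complex point $\zeta$ is at most $(2|\zeta|+1)^k$.
\end{lemma}

\begin{proof}[Proof of Proposition~\ref{generating}]
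Fix an integer $L\ge1$ and call a message long if it has at least $L$ bits. An
encoding has at most $k=\lfloor c/L\rfloor$ long messages. Let $\nu_x$ be the
distribution of the multiset of long messages on input $x$. With one variable
$z_\omega$ for each long string of length at most $c$, define
\[
P_x(z)=\sum_M\nu_x(M)\prod_{\omega\in M}z_\omega,
\]
where the product respects multiplicities.

Suppose that all $z_\omega$ lie in $[1-1/n,1]$. Then $\prod_iP_{x_i}(z)$ is the
mean of a $[0,1]$-valued function of the view, and it is at least
$(1-1/n)^{nk}\ge4^{-k}$. Its natural logarithm therefore varies by at most
$\eta=4^k2^{-\sigma}$ among inputs with the same sum. Put
$\varphi(x)=\ln(P_x(z)/P_0(z))$. Comparing $(x,x',0,\ldots,0)$ with
$(x+x',0,\ldots,0)$ gives $|\varphi(x)+\varphi(x')-\varphi(x+x')|\le\eta$.
Averaging over $x'\in G$, we get $|\varphi(x)|\le\eta$, and hence
$|P_x(z)-P_0(z)|\le\eta$.

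Next let all $z_\omega$ be complex numbers of modulus $1$. Write
$z=z^0+a+\mathrm ib$, where all coordinates of $z^0$ equal $1-1/(2n)$ and the
real vectors $a,b$ have coordinates in $[-2,2]$. The polynomial
$(s,t)\mapsto(P_x-P_0)(z^0+sa+tb)$ is bounded by $\eta$ for real
$|s|,|t|\le1/(8n)$. Two applications of Lemma~\ref{bernstein} give
$|P_x(z)-P_0(z)|\le(17n)^{2k}\eta$. The same bound then holds for every
coefficient, so
\[
|\nu_x(M)-\nu_0(M)|\le(34n)^{2k}2^{-\sigma}\qquad\text{for all $x$ and $M$}.
\]

Assume now that
\begin{equation}\label{toosecure}
\sigma\ge2c+2(c/L)\log(34n)+1.
\end{equation}
There are at most $4^c$ multisets $M$, so every $\nu_x$ is within distance
$1/4$ of $\nu_0$. In particular, $\nu_0$ gives mass at least $3/4$ to the
support of each $\nu_x$. On the other hand, $M$ and the multiplicities of the
$2^L-2$ short strings determine the input. Summing over $x$ gives
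\[
\tfrac34|G|\le(c+1)^{2^L-2}.
\]
For $L=1$ this is impossible, so (\ref{toosecure}) fails and
$c=\Omega(\sigma/\log n)$.

For the second assertion we may assume that $d$ is large. We may also assume
that $c\le2^{\sqrt d}$, since otherwise $c\ge\sigma$. Then the last display is
impossible for $L=\lfloor(\log d)/3\rfloor$ as well. As $n\ge d$, the failure
of (\ref{toosecure}) gives $\sigma=O(c\log n/\log d)$.
\end{proof}

\section{The asymptotic cost}\label{sharp}

We now match Propositions~\ref{attributions} and~\ref{distinct}.

\begin{theorem}\label{main}
Along every sequence of triples $(n,G,\sigma)$ with $\sigma+\log n=o(d)$,
\[
C(n,G,\sigma)=(1+o(1))\,d\,
\Bigl(1+\Bigl(1-\frac1n\Bigr)\frac{\log d}{\log n}\Bigr).
\]
This cost is attained by protocols in which each party sends
$(1+o(1))(1-1/n)d/\log n$ messages of $O(\log(nd))$ bits. No $\sigma$-secure
protocol uses asymptotically fewer messages.
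\end{theorem}

For example, two parties need about $\frac12d\log d$ bits each. If
$d=n^{\kappa}$ for a fixed $\kappa>0$, the cost is about $(1+\kappa)d$. If
$\log n\ll d=n^{o(1)}$, it is about $d$.

It suffices to prove the theorem along a suitable subsequence of any given
sequence. For the lower bound we may thus assume that either
$\log n=o(\log d)$ or $\log d=O(\log n)$. In the first case the term $d$ is
negligible and Proposition~\ref{attributions} applies. In the second case
Proposition~\ref{distinct} applies. The lower bound on the number of messages
is part of Proposition~\ref{attributions}.

For the upper bound we may assume that either $n$ is constant or $n\to\infty$.
Proposition~\ref{masks}(ii) adds a tag bit per message, and $o(d/\log n)$
messages of total length $o(d)$. It is therefore enough to construct schemes of
the stated size with average leakage at most $2^{-\sigma-3}$.

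\subsection{A bounded number of parties}

Fix $n$ and $\eta>0$, and let $\lambda=n\log n/(n-1)$. We use a single
$\varepsilon$-biased pool with $r=\lceil(1+3\eta)d/\lambda\rceil$. The constant
$\varepsilon=\varepsilon(n,\eta)$ is chosen so small that
$(1+n\varepsilon)^{nr}\le2^{\eta d}$ and $|G|\varepsilon^r\le2^{-d}$. Then $g$
is onto and $\beta\le2^{-2d}$.

Let $u$ have $j\ge2$ classes, of sizes $s_1,\ldots,s_j$. The permutation in
(\ref{mismatch}) produces a uniform rearrangement of the string of $nr$ labels.
By the standard bound on multinomial coefficients, the number of rearrangements
is
\[
\frac{(nr)!}{\prod_l(s_lr)!}\ge(nr+1)^{-n}\,2^{r(n\log n-\sum_ls_l\log s_l)}
\ge(nr+1)^{-n}\,2^{r\lambda(j-1)}.
\]
The second inequality holds because $s\log s\le\lambda(s-1)$ on $[1,n]$, by
convexity. Now sum $\varepsilon^{\#\text{mismatches}}$ over all strings of $nr$
labels taken from these $j$, whether rearrangements or not. The sum is at most
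$(1+n\varepsilon)^{nr}$, so
\[
w(u)\le(nr+1)^n\,2^{\eta d}\,2^{-r\lambda(j-1)}.
\]
There are at most $n^n$ partitions, and a partition with $j$ classes has at
most $|G|^j$ labelings. Since $r\lambda\ge(1+3\eta)d$, we get
$\Delta\le n^n(nr+1)^n2^{-2\eta d}$. As $\sigma=o(d)$,
Proposition~\ref{second} shows that the average leakage is eventually at most
$2^{-\sigma-3}$. Each of the $r$ messages has $\log d+O(1)$ bits. Letting
$\eta$ tend to zero slowly proves the theorem in this case.

\subsection{Many parties}\label{many}

Let $n\to\infty$. Now we cannot afford to lose a constant factor in front of
$\log n$ in the length of a typical message. A party will send a short random
seed in pieces, subtract the value of the seed from its input, and send the
digits of the difference in a base close to $n$. The digits alone leak only a
bounded number of bits per message, and the seed hides what they leak. The use
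of small-bias masks to hide data of high entropy goes back to \citet{DS05}.

\emph{The digits.} Write $G$ as a product of cyclic groups and let
$b=\lceil\sqrt{\log n}\rceil$. Represent a factor of order $q\le2^b$ by one
digit with $q$ values, and a factor of larger order $q$ by $\lceil\log q\rceil$
binary digits. There are at most $d/b$ factors of the second kind. Hence there
are at most $2^{d(1+1/b)}$ digit strings, and every element of $G$ is the value
of at least one and at most $M=2^{d/b}$ of them.

Group the digits greedily into blocks with at most $n$ possible contents. Every
block but the last has more than $n2^{-b}$ possible contents, so the number of
blocks is
\[
k\le\frac{d(1+1/b)}{\log n-b}+1=(1+o(1))\frac d{\log n}.
\]
Make each block a pool with one position per party, whose symbols are the
possible contents of the block with their natural values. Let $D(u)$ be the
quantity (\ref{defw}) for the scheme formed by these $k$ pools.

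\begin{lemma}\label{digits}
The function $D$ satisfies the assumptions of Lemma~\ref{count} with $K=4^kM$.
\end{lemma}

\begin{proof}
In this proof $g$, $\bY$ and $\bY'$ refer to the $k$ pools of digits. We noted
the invariance after (\ref{defw}). Let $|S|=s$. By orthogonality of characters,
the sum of $D(u)$ over the labels in $S$ is at most
\[
|G|^s\,\PROB\{g(Y_i)=g(Y_i')\text{ for all }i\in S\}
\le|G|^sM^s\,\PROB\{Y_i=Y_i'\text{ for all }i\in S\}.
\]
For the inequality, condition on the view and apply Cauchy--Schwarz to the at
most $M^s$ tuples of words with given values. The last probability is a product
over the pools, and $|G|$ is at most the product of their alphabet sizes. So it
suffices to show that, for a single pool with $A\le n$ symbols, this
probability is at most $(4/A)^s$.

Given the permutation $\pi$, the probability is $A^{N-s}$, where $N$ is the
number of cycles of $\pi$ contained in $S$. Reveal $\pi(i)$ for $i\in S$ one at
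a time. At each step exactly one of the available images closes a cycle.
Therefore
\[
\E A^N=\prod_{j=0}^{s-1}\Bigl(1+\frac{A-1}{n-j}\Bigr)
\le\binom{n+A-1}{n}^{s/n}\le4^s.
\]
Here we used that the factors increase with $j$ and that the product of all $n$
of them is the binomial coefficient.
\end{proof}

\emph{The seed.} Let $\theta=n^{-1/2}$ and add one $(\theta/15)$-biased pool,
with $r\ge32$ divisible by $4$. The map $g$ of the whole scheme is onto. By
Lemmas~\ref{pool}, \ref{count} and~\ref{digits},
\[
\Delta\le\exp\bigl(Kn^{1-r/16}+n|G|\,2^{-\sqrt n\,(r/8-3)}\bigr)-1.
\]
The value of a uniform digit string has collision probability at most $M/|G|$,
so Parseval's identity gives $\beta\le Mn^{-r}$. Since $\log K=o(d)$, we obtain
$\sqrt\Delta+n\sqrt\beta\le2^{-\sigma-3}$ with
\[
r=O\Bigl(1+\frac{\sigma+\log K}{\log n}+\frac d{\sqrt n}\Bigr)
=o\Bigl(\frac d{\log n}\Bigr).
\]
The alphabets have $O(nd)$ symbols in total. A party thus sends
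$k+r\le(1+o(1))d/\log n$ messages of $\log n+\log d+O(1)$ bits. This completes
the proof of Theorem~\ref{main}. \qed

\medskip
For the groups that occur most often, this protocol is also efficient.

\begin{corollary}\label{efficient}
Suppose that $n\to\infty$ and $\sigma+\log n=o(d)$, and that $G$ is given
either as $\Z_q$ or as a product of groups $\Z_{2^w}$. Then the cost in
Theorem~\ref{main} is attained by a protocol whose encoder and decoder run in
expected time polynomial in $n$ and $d$. The protocol uses public tables that
can be drawn once, in expected polynomial time. With probability at least
$1-2^{-d}$ these tables make it $\sigma$-secure for all inputs simultaneously.
\end{corollary}

\begin{proof}
The tables are the values of the seed pool and the tables of
Proposition~\ref{masks}(ii). They fail with probability at most
$2^{-d-1}+2^{-nd}\le2^{-d}$. For these groups every element has one or two
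digit strings. To sample uniformly from $g^{-1}(x)$, draw a uniform seed and a
uniform $j\in\{1,2\}$. If $x$ minus the value of the seed has a $j$th digit
string, output that string with the seed, and otherwise start again. The server
only adds the values of the messages.
\end{proof}

\section{On the dependence on the security parameter}\label{security}

So far the alphabets have had at least $n$ symbols when $n$ is large, so that
one more bit of security costs at least a constant number of bits of
communication. Proposition~\ref{generating} leaves room for improvement when
$n$ is much larger than $d$, and such an improvement is indeed possible.

\begin{theorem}\label{allsigma}
For all $n\ge2$, all $G$ and all $\sigma\ge1$,
\[
\Omega\Bigl(d+\frac{d\log(2d)+\sigma}{\log n}\Bigr)\le C(n,G,\sigma)\le
O\Bigl(d+\frac{(d+\sigma)\log(2d)}{\log n}\Bigr),
\]
with absolute constants. The upper bound is of the right order if
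$\sigma\le d$, and also if $n\ge d$ and $\sigma\le2^{\sqrt d}$.
\end{theorem}

The lower bounds follow from (\ref{trivial}) and
Propositions~\ref{attributions} and~\ref{generating}.

For $n<16d^2$ the upper bound follows from Section~\ref{additive}. Take
$\theta=1/n$ and a single $(\theta/15)$-biased pool, with $r\ge32$ divisible
by~$4$. Lemmas~\ref{pool} and~\ref{count} give
$\Delta\le\exp(2|G|n^{4-r/8})-1$, while $\beta\le|G|n^{-2r}$. For some
$r=O(1+(d+\sigma)/\log n)$, the map $g$ is therefore onto and the average
leakage is at most $2^{-\sigma-3}$. The messages have
$O(\log(nd))=O(\log(2d))$ bits, and Proposition~\ref{masks}(i) adds $O(d+r)$
bits.

From now on, assume that $n\ge16d^2$. Set
\[
\theta=\frac1{4d},\qquad\varepsilon=\frac\theta{15},\qquad
t=\Bigl\lceil32+\frac{16d}{\log(1/\theta)}+\frac{8\sigma}{\log n}\Bigr\rceil,
\qquad r=64t,
\]
and take a single $\varepsilon$-biased pool. These choices ensure that
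\begin{equation}\label{params}
|\Omega|\le\varepsilon^{-3},\qquad|G|\le\theta^{-t/16}\le n^{t/32},\qquad
\theta n\ge\sqrt n\ge\log n.
\end{equation}
A word costs $O(t\log(2d))=O(d+\sigma\log(2d)/\log n)$ bits, as required.

We do not draw the word uniformly from $g^{-1}(x)$. We perturb the uniform
distribution so that any $t$ symbols become exactly independent and uniform.
Corrections from approximate to exact independence were studied by
\citet{AGM03}. Here the correction must also stay inside $g^{-1}(x)$.

\begin{lemma}\label{twise}
For every $x\in G$ there is a real function $p_x$ on $\Omega^r$, with
$\|p_x\|_\infty\le\theta^{r/2}$, such that $f_x=F_x\cdot(1+p_x)$ is a
probability density under which any $t$ coordinates are independent and
uniform.
\end{lemma}

\begin{proof}
Identify $\Omega$ with a cyclic group, and let $e_1=1,e_2,\ldots,e_R$ be the
characters of $\Omega^r$ that depend on at most $t$ coordinates. Then
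$R\le2^r|\Omega|^t$. A product $e_j\overline{e_l}$ depends on at most $2t$
coordinates. Expanding $F_x$ and averaging over the other coordinates first, we
get
\[
\bigl|\E[F_xe_j\overline{e_l}]-\one_{\{j=l\}}\bigr|\le|G|\varepsilon^{r-2t}.
\]
So the matrix of these expectations differs from the identity, in the
$\ell^1$ operator norm, by at most
\[
R|G|\varepsilon^{r-2t}\le2^r\varepsilon^{r-6t}\le(4\varepsilon)^{r/2}
\le\theta^{r/2}/2.
\]
By the Neumann series there is a linear combination $p$ of the $e_j$, with
coefficients of $\ell^1$ norm at most $\theta^{r/2}$, such that
$\E[F_x(1+p)\overline{e_l}]=\E\,\overline{e_l}$ for all $l$. Thus
$\E[F_x(1+p)\psi]=\E\psi$ for every real function $\psi$ of at most $t$
coordinates. Let $p_x$ be the real part of $p$.
\end{proof}

A party with input $x$ now draws its word from the density $f_x$. The gain
comes from the fact that shuffling strongly damps functions of high degree that
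involve few parties. Recall the orthogonal decomposition
$\phi=\sum_J\phi_J$ of a function of independent variables, in which $\phi_J$
depends only on the coordinates in $J$ and has mean zero in each of them
\citep{ES81}.

\begin{lemma}\label{damping}
If $\phi$ depends only on the words of $s$ parties, and $\phi_J=0$ whenever
$|J|<j_0$, then $\|\Sym\phi\|_2\le(s/n)^{j_0/2}\|\phi\|_2$.
\end{lemma}

\begin{proof}
The functions $\phi_J$ and $\phi_J\circ\pi$ are orthogonal unless $\pi(J)=J$.
Hence $\|\Sym\phi_J\|_2^2\le\|\phi_J\|_2^2/\binom{nr}{|J|}$. By the triangle
and Cauchy--Schwarz inequalities,
\[
\Bigl\|\Sym\sum_{|J|=j}\phi_J\Bigr\|_2^2
\le\frac{\binom{sr}{j}}{\binom{nr}{j}}\sum_{|J|=j}\|\phi_J\|_2^2
\le(s/n)^j\sum_{|J|=j}\|\phi_J\|_2^2.
\]
Different values of $j$ give orthogonal functions, so we may sum over
$j\ge j_0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{allsigma}, concluded]
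Fix $\bx$ with sum $z$ and let $f(\by)=\prod_if_{x_i}(y_i)$. It suffices to
show that $\|\Sym f-Q_z\|_1\le2^{-\sigma}$. Expand
\[
f=\sum_{u\in\Gh^n}\ \sum_{T\subseteq\{1,\ldots,n\}}\phi_{u,T},\qquad
\phi_{u,T}(\by)=\prod_{i=1}^nu_i(g(y_i)-x_i)\prod_{i\in T}p_{x_i}(y_i).
\]
Call $(u,T)$ \emph{light} if there is a character $v$ for which
$S=T\cup\{i:u_i\ne v\}$ has at most $\theta n$ elements, and \emph{heavy}
otherwise. Since $\theta<1/2$, such a $v$ is unique.

\emph{The light terms.} Sum first over the light terms with given $v$ and $S$.
A party $i\notin S$ contributes the factor $v(g(y_i)-x_i)$. A party $i\in S$
contributes
\[
f_{x_i}(y_i)-v(g(y_i)-x_i)=v(g(y_i)-x_i)\,(f_{x_i}(y_i)-1),
\]
where we used that $f_{x_i}$ vanishes off $g^{-1}(x_i)$. Summing over $v$ and
$S$, we find that the light terms add up to
\[
Q_z\sum_{|S|\le\theta n}\ \prod_{i\in S}(f_{x_i}(y_i)-1).
\]
The empty set gives $Q_z$. For $|S|=s\ge1$ the product is bounded by
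$(2|G|)^s$, and by Lemma~\ref{twise} it has no component of degree less than
$ts$. Also, $Q_z$ is a function of the view and is at most $|G|$. By
Lemma~\ref{damping}, the nonempty sets contribute to $\|\Sym f-Q_z\|_1$ at most
\[
\sum_{1\le s\le\theta n}\binom ns2^s|G|^{s+1}(s/n)^{ts/2}
\le\sum_{1\le s\le\theta n}(s/n)^{ts/4}\le n^{1-t/4}.
\]
For the first inequality, note that $n/s\ge1/\theta\ge4$, so that
$\binom ns2^s\le(n/s)^{3s}$ and, by (\ref{params}),
$|G|^{s+1}\le(n/s)^{ts/8}$. The second follows from (\ref{binom}).

\emph{The heavy terms.} Those with $|T|>n/2$ contribute at most
$(2|G|\theta^{r/4})^n\le\theta^{tn}\le n^{-t}$.

Suppose that $|T|\le n/2$. Let $u'$ be the restriction of $u$ to the $N\ge n/2$
parties outside $T$, and let $s$ be its number of outliers. As $(u,T)$ is
heavy, $s+|T|>\theta n$. We may first average over the permutations of the
positions of these $N$ parties, which does not change $\Sym\phi_{u,T}$. By
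Lemma~\ref{twise}, and Lemma~\ref{pool} for $N$ parties,
\[
\|\Sym\phi_{u,T}\|_2\le\theta^{32t|T|}\rho(u')^{4t}
\le2^{-2t\theta n}\,\theta^{2t|T|}\rho(u')^{2t},
\]
because $\rho(u')\le2^{-s}$. By (\ref{params}) we have
$|G|\theta^{2t}\le\theta$ and, since $N\ge\sqrt n$, also $|G|N^{4-2t}\le1$.
Lemma~\ref{count}, with $D\equiv1$, then shows that the sum of $\rho(u')^{2t}$
over all $u'$, constant or not, is at most $|G|e^{\theta n+1}$. The sum of
$\theta^{2t|T|}$ over $T$ and the labels in $T$ is at most
$(1+|G|\theta^{2t})^n\le e^{\theta n}$. These terms therefore contribute at
most
\[
|G|\,e^{2\theta n+1}\,2^{-2t\theta n}\le|G|\,2^{-t\theta n}\le n^{-t/2},
\]
again by (\ref{params}). Adding the three contributions, we obtain
\[
\|\Sym f-Q_z\|_1\le n^{1-t/4}+n^{-t}+n^{-t/2}\le n^{-t/8}\le2^{-\sigma}.
\qedhere
\]
\end{proof}

\end{document}
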